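\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Logarithmic delay and convergence to a pulsating front\\ for a KPP road-field system with periodic exchange terms}
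\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Fisher-KPP road-field system with spatially periodic, possibly vanishing, exchange terms. Giletti, Monsaingeon and Zhou proved that compactly supported data spread along the road with a speed $c^*$, which exceeds the KPP speed exactly when the diffusivities $D$ of the road and $d$ of the field satisfy $D>2d$. We reduce the error on the position of the front from $o(t)$ to $o(1)$, for every $D$. The solution converges along the road to a single pulsating front, located at $c^*t-\frac{k}{\alpha^*}\log t+x_\infty$, where $\alpha^*$ is the critical decay rate and $k$ equals $3$, $2$ or $3/2$ according to whether $D<2d$, $D=2d$ or $D>2d$. For $D\le 2d$ we also locate the front, up to a bounded error, at all distances $O(\sqrt t)$ from the road. At the threshold, the logarithmic coefficient there depends continuously on the exchange rates.
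\end{abstract}

\noindent{\small\textbf{Keywords.} Road-field systems, logarithmic delay, pulsating fronts, oblique derivative problem.}

\section{Introduction}

The model for biological invasions that underlies this work is the Fisher-KPP equation
\begin{equation}\label{kpp}
\partial_t v=d\Delta v+f(v),
\end{equation}
where $d>0$, and $f\in C^{1,r}_{loc}([0,\infty))$, with $0<r<1$, is such that
\begin{equation}\label{hyp}
f(0)=f(1)=0,\qquad f(v)/v\ \text{ decreases, and tends to $-\infty$ as $v\to\infty$}.
\end{equation}
Compactly supported data spread with the speed $c_{KPP}=2\sqrt{df'(0)}$ \cite{AW}, but the front lags behind $c_{KPP}t$. With $\alpha=\sqrt{f'(0)/d}$, the lag is $\frac3{2\alpha}\log t$ on the line \cite{Bra} and $\frac2\alpha\log t$ in the plane \cite{Gar}. Analytic proofs on the line are given in \cite{HNRR1,NRR}. In periodic media, the front is located up to a bounded error in \cite{HNRR2,Sha}.

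To describe the effect of a transport line on an invasion, Berestycki, Roquejoffre and Rossi \cite{BRR1} introduced the system
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\partial_tu-D\partial_x^2u=\nu(x)v(t,x,0)-\mu(x)u, & x\in\R,\\
\partial_tv-d\Delta v=f(v), & x\in\R,\ y>0,\\
-d\partial_yv(t,x,0)=\mu(x)u-\nu(x)v(t,x,0), & x\in\R,
\end{array}\right.
\end{equation}
for the densities $u$ on the road and $v$ in the field. For constant $\mu,\nu$, they showed that the spreading speed along the road is larger than $c_{KPP}$ if and only if $D>2d$. Giletti, Monsaingeon and Zhou \cite{GMZ} obtained the speed and the same threshold for periodic exchange terms. Later work describes the spreading in other directions \cite{BRR2,HL}, and constructs traveling fronts \cite{BRR3} and, in a periodic habitat, pulsating fronts \cite{Zha}.

These results locate the invasion up to an error $o(t)$. To our knowledge, neither the logarithmic delay nor the convergence to a front has been established for \eqref{model}, even with constant coefficients. We prove both under the assumptions of \cite{GMZ}.

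\subsection{Main results}

Throughout, $D,d>0$, the function $f$ satisfies \eqref{hyp}, and $\mu,\nu\in C^{1,r}(\R)$ are $L$-periodic, non-negative and not identically zero. We write $w=(u,v)$ and study the propagation to the right; the other direction follows by reflection. We use the following results of \cite{GMZ}, numbered as in the arXiv version.
\begin{enumerate}[(F1)]
\item The Cauchy problem is well posed and has a strong comparison principle. There is a unique positive bounded steady state $(U,V)$. It is periodic, has a positive infimum, and $V\to1$ as $y\to\infty$. Every solution with bounded, non-negative, non-zero data converges to it locally uniformly (Theorems 1.1 and 2.3, Proposition 2.1, Lemma 4.6).
\item There is a continuous function $\lambda(\alpha)$ such that the linearization of \eqref{model} at $0$ has a positive solution $e^{-\alpha x+\lambda(\alpha)t}(\Phi_0^\alpha(x),\Phi_1^\alpha(x,y))$, with $\Phi^\alpha$ periodic in $x$ and $\Phi^\alpha_1\le C(1+y)$. One has $\lambda(\alpha)\ge d\alpha^2+f'(0)$, with equality if and only if $(D-d)\alpha^2\le f'(0)$. The spreading speed is $c^*=\min_{\alpha>0}\lambda(\alpha)/\alpha$ (Theorems 1.2 and 3.1, Proposition 5.1).
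\end{enumerate}

\begin{theo}\label{main1}
The minimum defining $c^*$ is attained at a single point $\alpha^*$. Set
$$k=3\ \text{ if } D<2d,\qquad k=2\ \text{ if } D=2d,\qquad k=\tfrac32\ \text{ if } D>2d.$$
There is a positive solution $W$ of \eqref{model}, defined for all $t\in\R$ and increasing in $t$, such that
$$W(t+L/c^*,x+L,y)=W(t,x,y),\qquad W(-\infty,\cdot)=0,\qquad W(+\infty,\cdot)=(U,V),$$
the limits being locally uniform, and with the following property. For every solution $w$ with non-negative, continuous, compactly supported and non-zero data, there is $t_\infty\in\R$ such that, for all $R>0$,
$$\lim_{t\to\infty}\ \sup_{x\ge0,\ 0\le y\le R}\Big|w(t,x,y)-W\Big(t-\frac{k}{\alpha^*c^*}\log t+t_\infty,x,y\Big)\Big|=0 .$$
\end{theo}

Thus the road acts on the invasion even when it does not change the speed. For $D<2d$ the delay is larger than in the plane without a road, and for $D=2d$ it is the same.

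Neither the threshold nor $k$ depends on $\mu$ and $\nu$. The exchange rates do appear, at the threshold, when one moves away from the road. A bar denotes the mean in $x$ over a period. Set $\gamma=2$ if $D<2d$, and
\begin{equation}\label{kappa}
\gamma=1+\frac2\pi\arctan\kappa,\qquad \kappa=\frac{c^*\,\overline{\Phi_0^{\alpha^*}}}{d\ \overline{\Phi_1^{\alpha^*}}(0)},\qquad\text{if } D=2d.
\end{equation}
For constant exchange terms, $\kappa=c_{KPP}\,\nu/(d\mu)$.

\begin{theo}\label{main2}
Let $D\le2d$, let $w$ be as in Theorem~\ref{main1}, and let $0<v_*<\inf V$ and $R>0$. As $t\to\infty$, uniformly in $0\le y\le R\sqrt t$,
$$\sup\{x:\ v(t,x,y)\ge v_*\}=c^*t-\frac{k}{\alpha^*}\log t+\frac{\gamma-1}{\alpha^*}\log(1+y)+O(1).$$
\end{theo}

At the height $y=\sqrt t$, the coefficient of $\log t/\alpha^*$ in the delay is therefore $5/2$ if $D<2d$. If $D=2d$ it is $2-\frac1\pi\arctan\kappa$, which takes every value in $(3/2,2)$ as the exchange rates vary. For \eqref{kpp} in a half-plane with a Dirichlet condition, a logarithmic bending of the minimal wave was discovered by J.~Berestycki, Graham, Kim and Mallein \cite{BGKM}. It agrees with our case $\gamma=2$.

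Let us explain where these numbers come from, taking $d=1$. Ahead of the front, and at distances of order $\sqrt t$, the function $e^{\alpha^*(x-c^*t)}w$ solves a heat equation in the variables $\zeta\sim x-c^*t$ and $\eta\sim y$, with a Dirichlet condition at $\zeta=0$. If $D<2$, the road absorbs. If $D>2$, the weighted density concentrates near the road and the variable $\eta$ disappears. If $D=2$, the road reflects, and it does so obliquely because the weighted density drifts faster on the road than in the field. Let $n$ be the dimension of this effective problem, and let $\gamma,\gamma^*$ be the degrees of the positive homogeneous steady states of the problem and of its adjoint. Then $k=(n+\gamma+\gamma^*)/2$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c}
 & n & \text{condition at }\eta=0 & \gamma & \gamma^* & k\\ \hline
D<2 & 2 & \psi=0 & 2 & 2 & 3\\
D=2 & 2 & \psi_\eta=\kappa\psi_\zeta & 1+\frac2\pi\arctan\kappa & 1-\frac2\pi\arctan\kappa & 2\\
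D>2 & 1 & \text{none} & 1 & 1 & 3/2
\end{array}
\end{equation}

The reduction to a Dirichlet problem on the diffusive scale, with a boundary placed at a sub-diffusive distance from the front, is taken from \cite{HNRR1,NRR,HNRR2}. We do not build global barriers from a self-similar profile, which is not explicit when $D=2d$. We compare \eqref{model} with the effective problem on one scale at a time, in the spirit of \cite{AL} and of the study of random walks in cones \cite{DW}. The scale first grows from $1$ to $\sqrt t$, and then returns to $1$ around the front. Exponents such as \eqref{kappa} are classical for obliquely reflected diffusions in a wedge \cite{VW}.

\paragraph{Outline of the paper.} Section~\ref{s2} studies the linearized problem and constructs approximate solutions. Section~\ref{s3} deals with the effective problem, and Section~\ref{s4} compares the two. The theorems are proved in Section~\ref{s5}, and Section~\ref{s6} lists some remaining questions.

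\section{The linearized problem}\label{s2}

\subsection{Preliminaries}

Dividing $x,y,u,\nu$ by $\sqrt d$ and $D$ by $d$, we assume that $d=1$. We write $c=c^*$ and fix any minimizer $\alpha$ of $\lambda(\alpha)/\alpha$. Set
$$\omega=\sqrt{\alpha c-\alpha^2-f'(0)},\qquad\theta=\alpha c-D\alpha^2 .$$
A \emph{pair} $p=(p_0,p_1)$ has a road component and a field component. A \emph{triple} has in addition a boundary component. Inequalities, products and quotients are taken componentwise. A scalar function of $(x,y)$ acts on road and boundary components through its trace at $y=0$. We put $\hat p=(p_0,p_1,0)$, $\be=(0,1,0)$, and
$$\cA p=\begin{pmatrix}-D\partial_x^2p_0+2D\alpha\partial_xp_0+(\theta+\mu)p_0-\nu p_1|_{y=0}\\ -\Delta p_1+2\alpha\partial_xp_1+\omega^2p_1\\ (-\partial_yp_1+\nu p_1)|_{y=0}-\mu p_0\end{pmatrix},\qquad \cP p=\partial_t\hat p+\cA p .$$
Let $z=x-ct-x_0$, for some constant $x_0$. If $w\ge0$ is a bounded solution of \eqref{model}, then $p=e^{\alpha z}w$ solves
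\begin{equation}\label{lin}
\cP p+g\,p_1\be=0,\qquad g\ge0\ \text{ bounded},
\end{equation}
with $g=f'(0)-f(v)/v\le Cv^r$. Since $f'\le f'(0)$, the difference of two such pairs also solves an equation of the form \eqref{lin}.

All our pairs are bounded by $Ce^{C|x|}(1+y)^C$ on bounded time intervals. In this class \eqref{lin} has a comparison principle, in the whole domain and in $\{z>z_0\}$. Indeed, $e^{K't}\cosh(Kx)\,(1,K(e^y+2e^{-y}))$ is a strict supersolution if $K$, and then $K'$, are large. One adds a small multiple of it and considers a first contact point.

We also need the strong maximum principle in the following form: a non-negative periodic pair with $\cA\chi\ge0$ is either zero or positive up to $y=0$. It follows from the scalar one, the Hopf lemma and $\mu,\nu\not\equiv0$.

\subsection{The cell problem}

For $\alpha'>0$, define $\omega(\alpha')$, $\theta(\alpha')$ and $\cA_{\alpha'}$ as above, with $(\alpha',\lambda(\alpha'))$ in place of $(\alpha,\alpha c)$. Then $\cA_{\alpha'}\Phi^{\alpha'}=0$, and averaging in $x$ gives
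\begin{equation}\label{mean}
\partial_y^2\,\overline{\Phi_1^{\alpha'}}=\omega(\alpha')^2\,\overline{\Phi_1^{\alpha'}},\qquad \partial_y\overline{\Phi_1^{\alpha'}}(0)=\theta(\alpha')\,\overline{\Phi_0^{\alpha'}} .
\end{equation}
The other Fourier modes of $\Phi_1^{\alpha'}$ decay at least like $e^{-2\pi y/L}$. If $\omega(\alpha')>0$, the maximum principle shows that $\Phi_1^{\alpha'}$ is comparable to $e^{-\omega(\alpha')y}$ and has its maximum at $y=0$. We then normalize by $\max\Phi^{\alpha'}_0+\max\Phi_1^{\alpha'}=1$. By Schauder estimates, these pairs are relatively compact in $C^2_{loc}$ for bounded $\alpha'$, and their limits are positive.

\begin{lem}
If $D\le2$, then $\omega=0$, $c=2\alpha$ and $\theta=(2-D)f'(0)$. If $D>2$, then $\omega>0$.
\end{lem}
\begin{proof}
If $D\le2$, (F2) gives $\alpha=\sqrt{f'(0)}$ and $\lambda(\alpha)=2f'(0)$. Let $D>2$, so that $\alpha_D:=\sqrt{f'(0)/(D-1)}<\sqrt{f'(0)}$. For $\alpha'>\alpha_D$, \eqref{mean} yields
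$$\omega(\alpha')\overline{\Phi_1^{\alpha'}}(0)=(D\alpha'^2-\lambda(\alpha'))\overline{\Phi_0^{\alpha'}}\le(D-1)(\alpha'^2-\alpha_D^2)\overline{\Phi_0^{\alpha'}} .$$
By compactness, $\omega(\alpha')=O(\alpha'-\alpha_D)$ as $\alpha'\downarrow\alpha_D$. Hence $\lambda(\alpha')/\alpha'=\alpha'+(f'(0)+\omega(\alpha')^2)/\alpha'$ decreases on $(0,\alpha_D]$ and has a negative right derivative at $\alpha_D$. Therefore $\alpha>\alpha_D$.
\end{proof}

Let $\omega_0=3\omega/4$ if $D>2$, and $\omega_0=\pi/L$ otherwise. We say that a function \emph{decays} in $C^{j,r}$ if its $C^{j,r}$ norm on $\R\times[y,y+1]$ is $O(e^{-\omega_0y})$. Let $\cX$ be the space of periodic pairs such that $\chi_0\in C^{2,r}$ and $\chi_1-\chi_\infty$ decays in $C^{2,r}$ for some constant $\chi_\infty$, with $\chi_\infty=0$ if $D>2$. Let $\cY$ be the space of periodic triples $S$ such that $S_0\in C^{0,r}$, $S_1$ decays in $C^{0,r}$, and $S_2\in C^{1,r}$. Define
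\begin{gather*}
E=(1,e^{-\omega_0y},1),\qquad \la S,\chi\ra=\frac1L\int_0^L\Big(S_0\chi_0+S_2\chi_1|_{y=0}+\int_0^\infty S_1\chi_1\,dy\Big)dx,\\
\cB\chi=\big((2D\alpha-c)\chi_0-2D\partial_x\chi_0,\ (2\alpha-c)\chi_1-2\partial_x\chi_1,\ 0\big),\\
\cC\chi=(0,-2\partial_y\chi_1,-\chi_1|_{y=0}),\qquad \cD\chi=(D\chi_0,\chi_1,0).
\end{gather*}

\begin{lem}\label{cell}
\begin{enumerate}[$(i)$]
\item If $D<2$, there are $\Phi\in\cX$ and $e_0>0$ such that $\cA\Phi=e_0E$, $\inf\Phi>0$ and $\Phi_\infty=1$.
\item If $D\ge2$, then $\Phi:=\Phi^\alpha$ spans the kernel of $\cA:\cX\to\cY$. The range is $\{S:\la S,\Phi^*\ra=0\}$ for some positive pair $\Phi^*$.
\item If $D=2$, then $\Phi^*=(1,1)$, and we can normalize $\Phi$ by $\overline{\Phi_1}\equiv1$.
\item If $D>2$, then $\Phi_1^*$ is comparable to $e^{-\omega y}$, and $\la\cB\Phi,\Phi^*\ra=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Replace the first and last components of $\cA\chi$ by $-D\chi_0''+2D\alpha\chi_0'+\chi_0$ and $-\partial_y\chi_1+\chi_1$. The resulting decoupled operator is an isomorphism from $\cX$ to $\cY$, by Fourier series in $x$ and Schauder estimates. It differs from $\cA$ by a compact operator, so $\cA$ is Fredholm of index $0$. By \eqref{mean}, $\Phi^\alpha\in\cX$ if $D\ge2$, whereas $\Phi_1^\alpha$ grows linearly if $D<2$.

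Let $\chi\in\cX$ satisfy $\cA\chi\ge0$, and let $a$ be the least number such that both components of $\chi+a\Phi^\alpha$ are non-negative at $y=0$. If $D\ge2$ or $a\ge0$, the field component is a supersolution bounded from below, and so it is non-negative. The strong maximum principle then gives $\chi=-a\Phi^\alpha$.

For $D<2$, this shows that $\chi=0$ or $\chi>0$. Thus $\cA$ is invertible and $\chi=\cA^{-1}E$ is positive. The function $\overline{\chi_1}$ is concave and bounded, hence non-decreasing, and so $\chi_\infty>0$. This proves $(i)$.

For $D\ge2$, it shows that the kernel is $\R\Phi$, and that the range, which has codimension one, contains no non-zero triple $S\ge0$. If $D=2$, integration gives $\la\cA\chi,(1,1)\ra=0$, and \eqref{mean} shows that $\overline{\Phi_1}$ is constant.

Let $D>2$. Green's formula $\la\cA\chi,\chi^*\ra=\la\cA^*\chi^*,\chi\ra$ defines an operator $\cA^*$. It is obtained from $\cA$ by changing the sign of the $\partial_x$ terms and exchanging $\mu$ and $\nu$ in the two coupling terms, so it also has index $0$. It is not onto, because its range is orthogonal to $\Phi$. Hence its kernel contains some $\Phi^*\neq0$. The functional $\la\cdot,\Phi^*\ra$ does not vanish on the convex set of non-zero triples $S\ge0$. So $\Phi^*$ has a sign, and we may take $\Phi^*>0$. It is comparable to $e^{-\omega y}$ by the maximum principle.

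Finally, for $\alpha'=\alpha+\epsilon$,
$$\cA_{\alpha'}\chi=\cA\chi-\epsilon\cB\chi-\epsilon^2\cD\chi+(\lambda(\alpha')-c\alpha')\hat\chi,\qquad \lambda(\alpha')-c\alpha'\ge0 .$$
Taking $\chi=\Phi^{\alpha'}$ and pairing with $\Phi^*$, we get $\epsilon\la\cB\Phi^{\alpha'},\Phi^*\ra\ge-C\epsilon^2$. By compactness and $(ii)$, $\Phi^{\alpha'}\to\Phi$ boundedly in $C^1_{loc}$ as $\epsilon\to0$. Both signs of $\epsilon$ are allowed, and $(iv)$ follows.
\end{proof}

From now on $\Phi$ is the bounded pair given by this lemma. For $D>2$, a convex function $H$ and $q=p/\Phi$, a direct computation gives
\begin{equation}\label{convex}
\cP(\Phi H(q))=H'(q)\cP p-\Gamma_H,\qquad
\Gamma_H=\begin{pmatrix}D\Phi_0H''(q_0)|\partial_xq_0|^2+\nu\Phi_1H(q_1|q_0)\\ \Phi_1H''(q_1)|\nabla q_1|^2\\ \mu\Phi_0H(q_0|q_1)\end{pmatrix}\ge0 .
\end{equation}
Here $H(a|a')=H(a)-H(a')-H'(a')(a-a')$, and $H'(q)$ stands for $H'(q_1)$ in the boundary component.

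\subsection{Approximate solutions and barriers}

Let $n,\gamma,\gamma^*$ be as in \eqref{table}. Put $Z=z$ if $n=1$, and $Z=(z,y)$ if $n=2$. For small $\eps>0$, the slow variables are
$$\tau=\eps^2(t-t_0),\qquad X=\eps Z,\quad\text{with } X=\zeta \text{ or } X=(\zeta,\eta).$$
For a function $\psi(\tau,X)$, let $[\psi]$ be the sum of the moduli of its derivatives of parabolic order $0$ to $4$. Define
\begin{equation*}
\fb\psi=\psi,\ \ \cE=E+\eps^2\be\quad(D<2);\qquad
\fb\psi=\kappa\psi_\zeta-\psi_\eta,\ \ \cE=\eps E+\eps^2\be\quad(D=2);
\end{equation*}
and $\fb\psi=0$, $\cE=\eps^2(E+\be)$ if $D>2$. Finally let $\Theta=\Phi+\eps^2$.

\begin{lem}\label{lift}
There are $\sigma>0$, equal to $1$ if $D\le2$, and a linear map $\psi\mapsto\cI\psi$ from functions to pairs, such that $|\cI\psi-\Phi\psi|\le C[\psi]\min(\eps,\eps^{1/2}\Theta)$ and
\begin{equation}\label{liftid}
\cP\cI\psi=\eps^2(\psi_\tau-\sigma\Delta\psi)\hat\Phi+e_\eps\,(\fb\psi)E+O(\eps[\psi]\cE).
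\end{equation}
Here $e_\eps=e_0$ if $D<2$, and $e_\eps=\eps e_0$ with $e_0>0$ if $D=2$. The term is absent if $D>2$.
\end{lem}
\begin{proof}
For a periodic pair $\chi$, we have the exact formula
$$\cP(\chi\psi)=\psi\cA\chi+\eps\psi_\zeta\cB\chi+\eps\psi_\eta\cC\chi+\eps^2\big(\chi_0(\psi_\tau-D\psi_{\zeta\zeta}),\ \chi_1(\psi_\tau-\Delta\psi),\ 0\big).$$
When $D\le2$ and $\chi\in\cX$, both $\cB\chi$ and $\cC\chi$ are $O(E)$, because $c=2\alpha$. For $D<2$ we can thus take $\cI\psi=\Phi\psi$.

For $D=2$, we have $\la\cB\Phi,\Phi^*\ra=c\,\overline{\Phi_0}=\kappa$ and $\la\cC\Phi,\Phi^*\ra=-1$. Let $e_0=1/\la E,\Phi^*\ra$. By Lemma~\ref{cell} we can solve $\cA\chi=\kappa e_0E-\cB\Phi$ and $\cA\tilde\chi=-e_0E-\cC\Phi$ in $\cX$. Then $\cI\psi=\Phi\psi+\eps\chi\psi_\zeta+\eps\tilde\chi\psi_\eta$ satisfies \eqref{liftid}.

For $D>2$, solve $\cA\chi=-\cB\Phi$ and then $\cA\tilde\chi=\cD\Phi-\cB\chi-\sigma\hat\Phi$, where $\sigma$ is chosen to make the second problem solvable. Then $\cI\psi=\Phi\psi+\eps\chi\psi_\zeta+\eps^2\tilde\chi\psi_{\zeta\zeta}$ satisfies \eqref{liftid}. The bound on $\cI\psi-\Phi\psi$ follows from $e^{-3\omega y/4}\le\eps^{-1/2}(e^{-\omega y}+\eps^2)$.

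It remains to see that $\sigma>0$. We have $\cP(z\Phi+\chi)=0$ and $\cP(z^2\Phi+2z\chi+2\tilde\chi)=-2\sigma\hat\Phi$. Apply \eqref{convex} with $H(q)=q^2$ and $q=z+\chi/\Phi$. Subtracting, we get $\cA(\chi^2/\Phi-2\tilde\chi)=2\sigma\hat\Phi-\Gamma_H$. The pair $\chi^2/\Phi$ is bounded together with its derivatives, so $2\sigma\la\hat\Phi,\Phi^*\ra=\la\Gamma_H,\Phi^*\ra$. This is positive, because $\partial_xq_0$ has mean $1$.
\end{proof}

We use the weights $\rho(X)=\la X-X_0\ra^N$, where $\la X\ra=(1+|X|^2)^{1/2}$ and $N\in\R$. The center is $X_0=0$ or, if $n=2$, $X_0=(0,\eta_0)$ with $\eta_0\ge0$. Constants may depend on $N$, but not on $X_0$, $x_0$ or $t_0$.

\begin{lem}\label{barrier}
For small $\eps$ there is a pair $\Sigma$, defined for $0\le\tau\le8$, such that
$$\cP\Sigma\ge\rho\,\cE,\qquad\rho\Theta\le\Sigma\le C\rho,\qquad\Sigma\ge\rho\ \text{ at }\tau=0,\qquad\Sigma\le C\rho\Theta\ \text{ for }\tau\ge1.$$
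\end{lem}
\begin{proof}
It is enough to obtain the lower bounds up to a constant factor.

Let $D\le2$ and $\phi=e^{K\tau}(1+e^{-K'\eta})\rho$. Choose $K'$ so that $\fb\phi\ge\phi$ for $\eta\le1/K'$, and then $K$ so that $\phi_\tau-\Delta\phi\ge\phi$. We have $[\phi]\le C\phi$, and $e^{-\omega_0y}\le\eps^3$ for $\eta>1/K'$. Since $\inf\Phi>0$, \eqref{liftid} shows that $\Sigma=\cI\phi$ is suitable.

Let $D>2$ and $\phi=e^{K\tau}\rho$, with $K$ such that $\phi_\tau-\sigma\phi_{\zeta\zeta}\ge\phi$. The pair $\Upsilon=(0,1+e^{-\omega y})$ satisfies $\cA\Upsilon=(-2\nu,\omega^2,\omega+2\nu)$. With $\iota(t)=e^{-\omega^2(t-t_0)/8}$, we get for small $\eps$
\begin{align*}
\cP\big((\eps^2+\iota)\Upsilon\phi\big)&\ge(\eps^2+\iota)\phi\,(-2\nu,\omega^2/2,\omega),\\
\cP\big((2-\iota)\cI\phi\big)&\ge(\eps^2+\omega^2\iota/8)\phi\,\hat\Phi-C\eps(\eps^2+\iota)\phi\,(1,1,1).
\end{align*}
Take $\Sigma=K'(2-\iota)\cI\phi+(\eps^2+\iota)\Upsilon\phi$, with $K'$ large enough to absorb the term $-2\nu$. For small $\eps$, we have $\cP\Sigma\ge C^{-1}\rho\cE$, and $\Sigma$ is comparable to $\rho(\Theta+\iota)$.
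\end{proof}

Write $\ell=1/\eps$ and $\rho_\ell(Z)=\rho(Z/\ell)=\la(Z-Z_0)/\ell\ra^N$. Comparison with $\Sigma$ gives, for solutions of \eqref{lin}, large $\ell$ and $a\ge0$, the rough bound
\begin{equation}\label{rough}
p(t_0)\le a\rho_\ell\quad\Longrightarrow\quad p(t)\le Ca\rho_\ell\ \text{ for }t_0\le t\le t_0+8\ell^2 .
\end{equation}

\section{The effective problem}\label{s3}

Let $\cK=(0,\infty)^n$. The effective problem is
\begin{equation}\label{eff}
\psi_\tau=\sigma\Delta\psi\ \text{ in }\cK,\qquad\psi=0\ \text{ on }\{\zeta=0\},\qquad\fb\psi=0\ \text{ on }\{\eta=0\}\ \text{ if }n=2.
\end{equation}
Let $G_\tau(X,Y)$ be its kernel and $P_\tau\varphi=\int_\cK G_\tau(\cdot,Y)\varphi(Y)dY$. Solutions of \eqref{eff}, such as $P_\tau\varphi$, are extended by $0$ for $\zeta\le0$. The problem is invariant under parabolic scaling.

For $D\ne2$ the kernel is given by the method of images. For $D=2$, extend $\psi$ oddly in $\zeta$ and evenly in $\eta$. Then \eqref{eff} becomes
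$$\psi_\tau=\operatorname{div}(\mathsf A\nabla\psi)\ \text{ in }\R^2,\qquad\mathsf A=\begin{pmatrix}1&\kappa\operatorname{sgn}(\zeta\eta)\\-\kappa\operatorname{sgn}(\zeta\eta)&1\end{pmatrix},$$
and the adjoint problem is obtained by changing $\kappa$ to $-\kappa$. For a real, bounded, uniformly elliptic matrix, not necessarily symmetric, the following facts are known \cite{Aro,AMT}. The heat kernel has mass one, and it obeys a Gaussian upper bound, as does $\tau$ times its time derivative. Weak solutions are locally H\"older continuous, and those of polynomial growth are determined by their initial data. Summing over the four images, and using the weak maximum principle for the sign, we have in all cases, for some $c_0>0$,
\begin{equation}\label{gauss}
G_\tau\ge0,\quad G_\tau+\tau|\partial_\tau G_\tau|\le C\tau^{-n/2}e^{-c_0|X-Y|^2/\tau},\quad0\le1-P_\tau1\le Ce^{-c_0\mathrm d(X)^2/\tau}\ \text{ in }\cK.
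\end{equation}
Here $\mathrm d(X)$ is the distance to the Dirichlet part of $\partial\cK$.

Fix a small exponent $s\in(0,1/2]$. For functions on $\R$ or on $\R\times[0,\infty)$, set
$$\|\varphi\|=\sup\frac{|\varphi|}{\rho}+\sup_{0<|X-X'|\le1}\frac{|\varphi(X)-\varphi(X')|}{\rho(X)|X-X'|^s}.$$

\begin{lem}\label{reg}
Let $|\varphi|\le\rho$, $\psi(\tau)=P_\tau\varphi$ and $0<\tau\le\tau'\le12$.
\begin{enumerate}[$(i)$]
\item We have $|\psi|\le C\rho$ and, for $|X-X'|\le1$,
$$|\psi(\tau,X)-\psi(\tau',X')|\le C\rho(X)\,\tau^{-s/2}\big(|X-X'|+|\tau-\tau'|^{1/2}\big)^s.$$
\item For $0<\vartheta\le1$, we have $[\psi]\le C\vartheta^{-4}\rho$ where $\tau\ge\vartheta^2$ and $\zeta\ge\vartheta$.
\item If $\varphi\ge0$ and $\|\varphi\|\le1$, then $\psi\le\varphi+C\tau^{s/2}\rho$ everywhere, and $\psi\ge\varphi-C(\tau^{s/2}+e^{-c_0\mathrm d(X)^2/\tau})\rho$ in $\cK$.
\end{enumerate}
\end{lem}
\begin{proof}
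Part $(i)$ follows from \eqref{gauss} and the H\"older estimate. Part $(ii)$ is the local regularity of the heat equation, up to a flat boundary with a constant Dirichlet or oblique condition. For $(iii)$, note that $P_\tau\varphi=\varphi\,P_\tau1+O(\tau^{s/2}\rho)$ and use \eqref{gauss}.
\end{proof}

If $n=1$, let $h=h^*=\zeta$. If $n=2$, let $\phi$ be the angle between $X$ and the $\eta$-axis, and let
$$h=|X|^\gamma\sin(\gamma\phi),\qquad h^*=|X|^{\gamma^*}\sin(\gamma^*\phi).$$
These functions are harmonic and positive in $\cK$, and belong to $H^1_{loc}(\overline\cK)$. They satisfy the boundary conditions of \eqref{eff} and of its adjoint respectively. So they are invariant under the corresponding semigroups.

\begin{lem}\label{corner}
If $s$ and $c_0$ are small, there are functions $0\le F,F^*\le Ce^{-c_0|\cdot|^2}$ such that
\begin{align*}
G_1(X,Y)&=h(X)F^*(Y)+O\big(\zeta|X|^{\gamma-1+s}e^{-c_0|Y|^2}\big)&&\text{for }|X|\le1,\\
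G_1(X,Y)&=F(X)h^*(Y)+O\big(|Y|^{\gamma^*+s}e^{-c_0|X|^2}\big)&&\text{for }|Y|\le1.
\end{align*}
\end{lem}
\begin{proof}
For $D\ne2$ this is read off the explicit kernel. Let $D=2$. By \eqref{gauss}, for the first line it suffices to prove the following. If $\psi$ satisfies the boundary conditions of \eqref{eff} and $|\psi|+|\Delta\psi|\le1$ in $\cK\cap B_3$, then $\psi=ah+O(\zeta|X|^{\gamma-1+s})$ in $\cK\cap B_1$, with $|a|\le C$. We use a classical device from \cite{Vek}.

By $W^{2,m}$ estimates on annuli, $\psi$ is $C^1$ up to the boundary away from $0$, and $|\nabla\psi|\le C/|X|$. Identify $X$ with $\zeta+i\eta$ and set
$$\Xi=\frac{\psi_\zeta-i\psi_\eta}{h_\zeta-ih_\eta}.$$
The denominator is holomorphic, of modulus $\gamma|X|^{\gamma-1}$. Hence $|\Xi|\le C|X|^{-\gamma}$ and $|\bar\partial\Xi|\le C|X|^{1-\gamma}$. Since $\gamma<2$, we have $\bar\partial\Xi\in L^m$ for some $m>2$.

On both sides of $\cK$ the gradients of $\psi$ and $h$ are parallel, so $\Xi$ is real there. Two Schwarz reflections extend $\Xi$ to an even function on $B_2\setminus\{0\}$. The Cauchy transform of $\bar\partial\Xi$ over $B_2$ is even and H\"older continuous. Its difference with $\Xi$ is holomorphic in the punctured disc, even, and $O(|X|^{-\gamma})$ with $\gamma<2$. The singularity is therefore removable, and $\Xi=a+O(|X|^s)$ with $a$ real and bounded. Thus $|\nabla(\psi-ah)|\le C|X|^{\gamma-1+s}$. We conclude by integrating along the circular arc from the $\eta$-axis to $X$, whose length is at most $\pi\zeta/2$.

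The second line is the same statement for the adjoint problem, as $0<\gamma^*<1$. The functions $F$ and $F^*$ are non-negative because $G$ is.
\end{proof}

Set $\beta=(n+\gamma^*)/2$, so that $\beta\le2$ and $k=\beta+\gamma/2$. Let $Q(\tau,X)=\tau^{-\beta}F(X/\sqrt\tau)$.

\begin{lem}\label{asym}
We have $P_\tau Q(\tau')=Q(\tau+\tau')$. The function $F$ is positive in $\cK$ and H\"older continuous. Moreover:
\begin{enumerate}[$(i)$]
\item If $|\varphi|\le\la\cdot\ra^{-5}$ and $\tau\ge1/2$, then
$$\Big|P_\tau\varphi-\Big(\int_\cK\varphi h^*\Big)Q(\tau)\Big|\le C\tau^{-\beta-s/2}\la X/\sqrt\tau\ra^{-5}.$$
\item There is $a_F>0$ such that $|\tau^kQ(\tau,X)-a_Fh(X)|\le C\tau^{-s/2}|X|^{\gamma+s}$. Also $\tau^kQ\le C|X|^\gamma$.
\item If $n=2$, then $F$ is comparable to $\zeta\eta^{\gamma-1}$ on each set $\{0<\zeta\le\eta\le R\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By scaling, $Q(\tau,X)$ is the limit of $G_\tau(X,Y)/h^*(Y)$ as $Y\to0$ along the diagonal. This gives the semigroup identity, and hence the regularity of $F$. Passing to the same limit in the invariance of $h^*$ and $h$ gives $\int_\cK Fh^*=\int_\cK F^*h=1$. So $F\not\equiv0$, and $F>0$ by the strong maximum principle applied to $Q$.

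For $(i)$, use Lemma~\ref{corner} where $|Y|\le\sqrt\tau$. The error is integrable against $\la Y\ra^{-5}$, because $n+\gamma^*\le4$. Where $|Y|>\sqrt\tau$ we have $|\varphi|\le C\tau^{-5/2}\la Y/\sqrt\tau\ra^{-5}$, and we use \eqref{gauss}. The integral of $|\varphi|h^*$ over this region is $O(\tau^{-1/2})$.

Next, for $|X|\le1$,
$$Q(2,X)=P_1F(X)=h(X)\int_\cK F^*F+O(\zeta|X|^{\gamma-1+s}),\qquad\int_\cK F^*F>0 .$$
This gives $(ii)$ by scaling, the bounds being obvious for $|X|\ge\sqrt{\tau/2}$. It also gives $(iii)$ near the origin. Away from the origin, $(iii)$ follows from positivity and the Hopf lemma.
\end{proof}

\section{Comparison across scales}\label{s4}

We now let $P_t$ act on functions of $Z$, and write $\|\varphi\|_\ell=\|\varphi(\ell\,\cdot)\|$. For a solution $p$ of \eqref{lin} on some time interval, consider the two conditions
\begin{align*}
(H^+_\ell)&\qquad p\le\ell^{-7}\rho_\ell\ \text{ where }z\le-\ell^{3/4},\\
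(H^-_\ell)&\qquad p\ge0,\ \text{ and }\ gp_1\le\ell^{-7}\rho_\ell\ \text{ where }z\ge\ell^{3/4}.
\end{align*}
The first says that $p$ is negligible behind the front. The second says that the nonlinearity is negligible ahead of it. Each of the next two results consists of two separate statements, one for each sign. We set $b=s/80$.

\subsection{One scale}

\begin{lem}\label{step}
Let $\ell$ be large, $\ell^2\le t_1-t_0\le8\ell^2$, $a\ge\ell^{-4}$, $\delta\ge0$ and $\|\varphi\|_\ell\le a$. For the sign $+$, assume also that $\varphi\ge0$. If $(H_\ell^\pm)$ holds on $[t_0,t_1]$ and $\pm(p(t_0)-\Phi\varphi)\le\delta a\rho_\ell$, then
$$\pm\big(p(t_1)-\Phi P_{t_1-t_0}\varphi\big)\le C(\delta+\ell^{-b})\,a\,(\Phi+\ell^{-2})\rho_\ell .$$
\end{lem}
\begin{proof}
Divide by $a$ and use the slow variables with $\eps=1/\ell$. Then $\|\varphi\|\le1$, and $(H_\ell^\pm)$ holds with $\ell^{-3}$ in place of $\ell^{-7}$. For the sign $-$, we may replace $\varphi$ by its positive part, since $p\ge0$. Let $\psi(\tau)=P_\tau\varphi\ge0$ and $\vartheta=\eps^{1/40}$, so that $\vartheta^{s/2}=\ell^{-b}$ and $\vartheta\ell\ge\ell^{3/4}$. Define
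$$\psi^+(\tau,X)=\psi(\tau+\vartheta^4,X+2\vartheta X_1)\ \text{ on }\{\zeta\ge-\vartheta\},\qquad\psi^-(\tau,X)=\psi(\tau+\vartheta,X)\ \text{ on }\{\zeta\ge\vartheta\},$$
where $X_1$ is $(1,1)$, $(1,0)$ or $1$ according to whether $D<2$, $D=2$ or $D>2$.

Both functions solve the heat equation, and $[\psi^\pm]\le C\vartheta^{-8}\rho$ by Lemma~\ref{reg}. If $n=2$, then $\fb\psi^\pm$ vanishes at $\eta=0$, with one exception: for $D<2$ we have $\fb\psi^+\ge0$ everywhere. When $\fb\psi^\pm$ vanishes at $\eta=0$, it is $O(\eps^{1/2}\vartheta^{-8}\rho)$ for $y\le\eps^{-1/2}$, while $e^{-\omega_0y}\le\eps^3$ for larger $y$. Since $\eps^{1/2}\vartheta^{-8}\le\vartheta$, Lemma~\ref{lift} gives
$$\pm\cP\cI\psi^\pm\ge-C\vartheta\rho\,\cE,\qquad|\cI\psi^\pm-\Phi\psi^\pm|\le C\vartheta\rho\,\Theta .$$
Lemma~\ref{reg} also gives
\begin{gather*}
\pm(\varphi-\psi^\pm)\le C\ell^{-b}\rho\ \text{ at }\tau=0,\qquad\psi^-\le C\ell^{-b}\rho\ \text{ at }\zeta=\vartheta,\\
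|\psi^\pm-\psi|\le C\ell^{-b}\rho\ \text{ for }\tau\ge1.
\end{gather*}
Set $p^\pm=\cI\psi^\pm\pm K(\delta+\ell^{-b})\Sigma$, with $K$ a large constant.

We have $\cP p^+\ge0$ and $p^+\ge\ell^{-b}\rho\Theta>0$, so $p^+$ is a supersolution of \eqref{lin}. It lies above $p$ at $\tau=0$, and at $\zeta=-\vartheta$ by $(H^+_\ell)$. Hence $p\le p^+$ in $\{\zeta\ge-\vartheta\}$.

Likewise, $\cP p^-\le-\ell^{-2-b}\rho\,\be\le\cP p$ in $\{\zeta\ge\vartheta\}$ by $(H_\ell^-)$. Moreover $p^-\le p$ at $\tau=0$, and $p^-\le0\le p$ at $\zeta=\vartheta$. Hence $p\ge p^-$ in this region.

Since $\Sigma\le C\rho\Theta$ for $\tau\ge1$, the conclusions hold in these two regions. For $\zeta<-\vartheta$, the upper bound follows from $(H_\ell^+)$. For $\zeta<\vartheta$, the lower bound follows from $p\ge0$ and $\psi\le C\ell^{-b}\rho$.
\end{proof}

\subsection{Iteration}

A \emph{chain} consists of scales $\ell_0,\dots,\ell_J$, times with $\ell_j^2\le t_{j+1}-t_j\le8\ell_j^2$, weights $\rho_{\ell_j}$ with a common center $Z_0$, and an exponent $\fs$. It is of one of three types:
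$$\begin{array}{lllll}
\text{(O)}&\ell_{j+1}=2\ell_j,&N=-5,&Z_0=0,&\fs=-2\beta;\\
\text{(I)}&\ell_{j+1}=\ell_j/2,&N\in\{3,6\},&Z_0=0,&\fs=\gamma;\\
\text{(I$'$)}&\ell_{j+1}=\ell_j/2,&N\in\{3,6\},&n=2,\ Z_0=(0,y_0),\ y_0\ge8\ell_0,&\fs=1.
\end{array}$$
In each case, for $i\ge j$,
\begin{equation}\label{power}
\|P_{t_i-t_j}\varphi\|_{\ell_i}\le C(\ell_i/\ell_j)^{\fs}\|\varphi\|_{\ell_j},
\end{equation}
where $P_0$ is the identity. To see this for $i>j$, let $\|\varphi\|_{\ell_j}=1$ and $t'=t_i-t_j-\ell_i^2/8$. By Lemma~\ref{reg}$(i)$, it suffices to bound $|P_{t'}\varphi|/\rho_{\ell_i}$. In case (O), $t'$ is comparable to $\ell_i^2$ and Lemma~\ref{asym}$(i)$ applies. In the other cases $t'$ is comparable to $\ell_j^2$, and
$$|P_{t'}\varphi(Z)|\le C(|Z-Z_0|/\ell_j)^{\fs}\quad\text{for }|Z-Z_0|\le\ell_j .$$
This comes from Lemma~\ref{corner} in case (I), and from odd reflection in $z$ and the interior gradient estimate in case (I$'$). Elsewhere $|P_{t'}\varphi|\le C(|Z-Z_0|/\ell_j)^N$. As $N\ge\fs$, \eqref{power} follows.

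\begin{prop}\label{chain}
Consider a chain whose smallest scale $\ell_{\min}$ is large, and numbers $a_j=a_0(\ell_j/\ell_0)^\fs\ge\ell_j^{-4}$. Assume that $(H^\pm_{\ell_j})$ holds on each $[t_j,t_{j+1}]$. Let $\|\varphi\|_{\ell_0}\le a_0$, with $\varphi\ge0$ for the sign $+$, and let $0\le\delta\le1$. If $\pm(p(t_0)-\Phi\varphi)\le\delta a_0\rho_{\ell_0}$, then
$$\pm\big(p(t_J)-\Phi P_{t_J-t_0}\varphi\big)\le C(\delta+\ell_{\min}^{-b})\,a_J\,(\Phi+\ell_J^{-2})\rho_{\ell_J},$$
with $C$ independent of $J\ge1$.
\end{prop}
\begin{proof}
Let $C_1$ be the constant of Lemma~\ref{step}, and let $K\ge1$ be fixed below. Put $\delta_0=\delta$, $\delta_j=1/\ell_j$ for $j\ge1$, and
$$\epsilon_j=C_1(\delta_j+K\ell_j^{-b}),\qquad\varphi_0=\varphi,\qquad\varphi_{j+1}=P_{t_{j+1}-t_j}\varphi_j\pm\epsilon_ja_j\rho_{\ell_j}.$$
The scales are geometric, so $\sum_j\epsilon_j\le C_1\delta+CK\ell_{\min}^{-b}$. By \eqref{power}, there is $C_2\ge1$, independent of $K$, such that
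\begin{equation}\label{sum}
\|P_{t_i-t_0}\varphi\|_{\ell_i}\le C_2a_i,\qquad\|\varphi_i-P_{t_i-t_0}\varphi\|_{\ell_i}\le C_2a_i\sum_{j<i}\epsilon_j .
\end{equation}
With $K=C_2(2+C_1)$ and $\ell_{\min}$ large, we get $\|\varphi_i\|_{\ell_i}\le Ka_i$ for all $i$.

Suppose that $\pm(p(t_j)-\Phi\varphi_j)\le\delta_ja_j\rho_{\ell_j}$, which is true for $j=0$. Lemma~\ref{step}, with $a=Ka_j$, gives
$$\pm(p(t_{j+1})-\Phi\varphi_{j+1})\le\epsilon_ja_j\ell_j^{-2}\rho_{\ell_j}\le\delta_{j+1}a_{j+1}\rho_{\ell_{j+1}} .$$
So this holds for all $j<J$. The first inequality for $j=J-1$, together with \eqref{sum}, is the result.
\end{proof}

For decreasing scales, the conditions $(H^\pm)$ hold automatically.

\begin{cor}\label{inward}
Let $0\le w\le M$ solve \eqref{model}, and let $p=e^{\alpha z}w$. Consider a chain of type {\rm(I)} or {\rm(I$'$)} with $N=3$ and $t_j=\bar t-2\ell_j^2$. Let $a_j=M'\ell_j^\fs$ with $M'\ge1$, and assume that $\ell_J$ is large in terms of $M$ and $M'$. If $\varphi\ge0$, $\|\varphi\|_{\ell_0}\le a_0$, $\delta\le1$ and
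$$-\delta a_0\rho_{\ell_0}^2\le p(t_0)-\Phi\varphi\le\delta a_0\rho_{\ell_0},$$
then $p(\bar t)\le Ca_J\rho_{\ell_J}$ and, with $\delta'=C(\delta+\ell_J^{-b})$,
$$-\delta'a_J\rho_{\ell_J}^2\le p(t_J)-\Phi P_{t_J-t_0}\varphi\le\delta'a_J\rho_{\ell_J}.$$
\end{cor}
\begin{proof}
Condition $(H^+_{\ell_j})$ holds because $p\le Me^{\alpha z}$ and $\rho\ge1$. Proposition~\ref{chain} gives the upper bound at each $t_j$. By \eqref{power} and \eqref{rough}, $p\le Ca_j\rho_{\ell_j}$ on $[t_j,\bar t]$. Hence $gp_1\le Ce^{-r\alpha z}p_1^{1+r}\le\ell_j^{-7}\rho_{\ell_j}^2$ for $z\ge\ell_j^{3/4}$. This is $(H^-_{\ell_j})$ for $N=6$, and Proposition~\ref{chain} gives the lower bound.
\end{proof}

\section{Large time behavior of solutions}\label{s5}

In this section $w$ is a solution as in Theorem~\ref{main1}. It is bounded by a multiple of $(U,V)$, and positive for $t>0$.

\subsection{The diffusive scale}

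\begin{prop}\label{diff}
Let $z=x-ct$ and $p=e^{\alpha z}w$. There is $A>0$ such that, uniformly in $(x,y)$,
$$|p(t)-A\Phi Q(t)|\le o(t^{-\beta})\,\la Z/\sqrt t\ra^{-5}\quad\text{as }t\to\infty.$$
\end{prop}
\begin{proof}
Here $N=-5$ and $Z_0=0$. We use chains of type (O) with $t_j=\ell_j^2$ for $j<J$, and $t_J\in[2\ell_{J-1}^2,8\ell_{J-1}^2]$. Given $\ell_0$, every large time is the endpoint $t_J$ of such a chain.

\emph{Step 1: upper bound.} The data have compact support. So \eqref{rough}, with the exponent $-10$, gives $p\le C\rho_\ell^2$ on $[0,8\ell^2]$ for all large $\ell$. Combined with $p\le Ce^{\alpha z}$, this yields $p\le Ce^{\alpha z/2}\rho_\ell$, and thus $(H^+_\ell)$. Combined with $g\le Ce^{-r\alpha z}p_1^r$, it yields $(H_\ell^-)$. Proposition~\ref{chain}, with $\varphi=0$, $\delta=1$ and a fixed large $\ell_0$, now gives
\begin{equation}\label{upper}
p(t)\le Ct^{-\beta}(\Phi+t^{-1})\rho_{\sqrt t}\quad\text{for large }t.
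\end{equation}

\emph{Step 2: compactness.} We claim that there are a sequence $T\to\infty$ and a locally $C^{1/2}$ function $0\le\varphi_\infty\le C\rho$ on $\cK$ such that
\begin{equation}\label{comp}
T^\beta p(T)-\Phi\,\varphi_\infty(Z/\sqrt T)\to0,
\end{equation}
uniformly when $Z/\sqrt T$ stays in a compact subset of $\cK$.

If $D\le2$, then $\partial_tp_1=\Delta p_1-gp_1$ in the variables $(t,z,y)$. On the sets considered, $g$ is exponentially small in $\sqrt T$ and $\Phi_1\to1$. The claim follows from \eqref{upper} and interior estimates.

Let $D>2$, so that $\beta=1$. For large $T'$, apply \eqref{convex} to $q=T'p/\Phi$ and $H(q)=\sqrt{1+q^2}-1\le q$. We have $H'(q)\cP p\le0$. Pair with $\Phi^*$, integrating now over all $x\in\R$, and over $T'\le t\le2T'$. The integrations by parts are justified by \eqref{upper}, local gradient estimates and the decay of $\Phi^*$. We find that the space-time integral of $\Gamma_H\Phi^*$ is at most $C\sqrt{T'}$. By \eqref{upper}, $q$ is bounded on each strip $\{y\le R\}$. So there is a time $T\in[T',2T']$ at which, for every $R$,
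$$\int_\R\Big(|\partial_xq_0|^2+\nu(q_1-q_0)^2\Big)dx+\iint_{y<R}|\nabla q_1|^2\le C_R\,T^{-1/2}.$$
The first term shows that $q_0(T)$ is bounded in $C^{1/2}$ as a function of $z/\sqrt T$. Hence $Tp_0(T)/\Phi_0$ converges locally uniformly in this variable, along a subsequence, to some $\varphi_\infty$.

By local parabolic estimates, $q(T)$ is also equicontinuous in $(x,y)$ on each strip. The last display shows that any limit of its translates by multiples of $L$ consists of two equal constants. Thus $q_1-q_0\to0$ uniformly on each strip. For $y\ge R$, both terms in \eqref{comp} are at most $C(e^{-\omega R}+T^{-1})$. The claim follows.

\emph{Step 3: convergence.} Let $A=\int_\cK\varphi_\infty h^*$ and $\epsilon>0$. Take a smooth cut-off $0\le\xi\le1$, with compact support in $\cK$, and set
$$\varphi^-=\xi\varphi_\infty,\qquad\varphi^+=\xi\varphi_\infty+C(1-\xi)\rho,$$
with $C$ from \eqref{upper}. We choose $\xi$ so that $|\int_\cK\varphi^\pm h^*-A|\le\epsilon$. By \eqref{upper} and \eqref{comp},
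$$\pm\big(T^\beta p(T)-\Phi\varphi^\pm(Z/\sqrt T)\big)\le\delta_T\,\rho_{\sqrt T},\qquad\delta_T\to0 .$$
Apply Proposition~\ref{chain} with $\ell_0=\sqrt T$ and $a_0=C_\epsilon T^{-\beta}$, where $C_\epsilon=1+\|\varphi^+\|+\|\varphi^-\|$. Together with Lemma~\ref{asym}$(i)$, it gives
$$\limsup_{t\to\infty}\ \sup_{x,y}\ \frac{t^\beta|p(t)-A\Phi Q(t)|}{\rho_{\sqrt t}}\le C\epsilon+C\,C_\epsilon(\delta_T+T^{-b/2}).$$
Let $T\to\infty$, and then $\epsilon\to0$.

\emph{Step 4: $A>0$.} Fix a smooth non-zero $\varphi\ge0$ with compact support in $\cK$. For large $\ell_0$, let $\tilde w$ be the solution of \eqref{model} that starts at time $\ell_0^2$ from $e^{-\alpha z}\Phi\varphi(Z/\ell_0)$. If $D>2$, we cut this datum off between $y=\ell_0$ and $y=2\ell_0$. The datum is compactly supported and bounded by $1$.

As in Step 1, $\tilde p=e^{\alpha z}\tilde w$ satisfies $(H^-_{\ell_j})$ for all $j$, once $\ell_0$ is large. We apply Proposition~\ref{chain} with $\delta=1/\ell_0$ and $a_0$ independent of $\ell_0$. Evaluate at $Z=\sqrt t\,X$, where $X\in\cK$ is fixed, and at $y=0$ if $D>2$. By Lemma~\ref{asym}$(i)$,
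$$\liminf_{t\to\infty}\ t^\beta\,\tilde p_1/\Phi_1\ge\ell_0^{2\beta}\Big(F(X)\int_\cK\varphi h^*-C\ell_0^{-b}\Big),$$
which is positive for a fixed large $\ell_0$. For small $\epsilon>0$ we have $w\ge\epsilon\tilde w$ at time $\ell_0^2$, and $\epsilon\tilde w$ is a subsolution by \eqref{hyp}. Thus $w\ge\epsilon\tilde w$ at all later times, and $A>0$.
\end{proof}

\subsection{Convergence to a pulsating front}

Fix a large time $\bar t$, and use the frame
$$z=x-ct+\frac k\alpha\log\bar t,\qquad p=e^{\alpha z}w,\qquad\rho_\ell=\la Z/\ell\ra^3.$$
This change of frame multiplies $p$ by $\bar t^{\,k}$ and shifts $z$ by $o(\sqrt{\bar t})$. Recall that $k-\beta=\gamma/2$ and that $F$ is uniformly continuous. So Proposition~\ref{diff} gives
$$|p(t)-A\bar t^{\,k}\Phi Q(t)|\le o(\bar t^{\,\gamma/2})\quad\text{for }\bar t/2\le t\le\bar t .$$

Let $\ell_*\le\ell\le\sqrt{\bar t}/8$, where $\ell_*$ is a large constant. Choose $J$ such that $\ell_0=2^J\ell\in(\sqrt{\bar t}/4,\sqrt{\bar t}/2]$. Corollary~\ref{inward}, with $\varphi=A\bar t^{\,k}Q(\bar t-2\ell_0^2)$, yields
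\begin{equation}\label{inner}
-\delta'\ell^\gamma\rho_\ell^2\le p(\bar t-2\ell^2)-A\bar t^{\,k}\Phi Q(\bar t-2\ell^2)\le\delta'\ell^\gamma\rho_\ell,\qquad\delta'=C\ell^{-b}+o(1),
\end{equation}
where $o(1)\to0$ as $\bar t\to\infty$, uniformly in $\ell$. With $\ell=\ell_*$, it also yields
\begin{equation}\label{tail}
w(\bar t)\le Ce^{-\alpha z}\la Z\ra^3 .
\end{equation}

We say that a bounded non-negative solution $W$ of \eqref{model}, defined for all $t\in\R$, has \emph{amplitude} $B>0$ if, with $z=x-ct$ and uniformly in $(x,y)$,
\begin{equation}\label{amp}
|e^{\alpha z}W(t)-B\Phi h(Z)|\le o(|t|^{\gamma/2})\,\big\la Z/\sqrt{|t|}\big\ra^6\quad\text{as }t\to-\infty .
\end{equation}
Since $\gamma\ge1$, this property is not affected if $z$ is shifted by a constant in $h$ and in the weight. Hence $W(\cdot+t')$ has amplitude $Be^{\alpha ct'}$, and $W(t+L/c,x+L,y)$ has amplitude $B$.

\begin{lem}\label{uniq}
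If $W$ and $W'$ have amplitudes $B\le B'$, then $W\le W'$.
\end{lem}
\begin{proof}
The pair $p=e^{\alpha z}(W-W')$ solves an equation of the form \eqref{lin}, and $p\le Ce^{\alpha z}$. Fix $\bar t\in\R$ and a large $\ell$. Consider the chain of type (I) with $N=6$, $\ell_J=\ell$ and $t_j=\bar t-2\ell_j^2$, and take $a_j=\ell^{-3}\ell_j^\gamma$. Each $(H^+_{\ell_j})$ holds. By \eqref{amp}, $p(t_0)\le a_0\la Z/\ell_0\ra^6$ if $J$ is large. Proposition~\ref{chain}, with $\varphi=0$ and $\delta=1$, and then \eqref{rough} give
$$p(\bar t)\le C\ell^{\gamma-3}\la Z/\ell\ra^6 .$$
Since $\gamma\le2$, letting $\ell\to\infty$ shows that $p(\bar t)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $m(t)=ct-\frac k\alpha\log t$. Consider sequences $t_i\to\infty$ and $x_i\in L\mathbb Z$, and put $\xi_i=m(t_i)-x_i$. Suppose first that $\xi_i\to\xi\in\R$. By parabolic estimates, a subsequence of $w(t_i+t,x_i+x,y)$ converges locally uniformly to a solution defined for all times. We pass to the limit in \eqref{inner}, with $\bar t=t_i$ and $\ell$ fixed, using Lemma~\ref{asym}$(ii)$. This shows that the limit has amplitude $Aa_Fe^{\alpha\xi}$.

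After a shift in time, we obtain a solution $W$ of amplitude $1$. By Lemma~\ref{uniq} it is unique, and so independent of $w$. By the same lemma, it satisfies $W(t+L/c,x+L,y)=W(t,x,y)$ and is non-decreasing in $t$. By \eqref{amp}, at very negative times $W$ is non-zero and differs from any given time shift of itself. The strong comparison principle then shows that it is positive and increasing. Its limit as $t\to-\infty$ is $0$ by \eqref{amp}, and its limit as $t\to+\infty$ is $(U,V)$ by (F1).

Define $t_\infty$ by $e^{\alpha ct_\infty}=Aa_F$. Lemma~\ref{uniq} identifies the above limit:
\begin{equation}\label{loc}
w(t_i,x_i+\cdot)\to W(t_\infty+\xi/c,\cdot)\quad\text{locally uniformly, if }\xi_i\to\xi .
\end{equation}
Now $W(m(t_i)/c+t_\infty,x_i+\cdot)=W(t_\infty+\xi_i/c,\cdot)$. To prove the convergence stated in the theorem, it therefore suffices to prove \eqref{loc} for $\xi=\pm\infty$ as well, with $x_i\ge0$.

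If $\xi=-\infty$, this follows from \eqref{tail}. Let $\xi=+\infty$. If $x_i$ is bounded, we use (F1). If $x_i\to\infty$, let $t_i'\to\infty$ satisfy $m(t_i')=x_i$, so that $t_i-t_i'\to\infty$. By \eqref{loc} with $\xi=0$, for large $i$ the pair $w(t_i',x_i+\cdot)$ lies above a fixed non-zero, non-negative datum with compact support. It also lies below a fixed multiple of $(U,V)$. By comparison and (F1), $w(t_i,x_i+\cdot)\to(U,V)$ locally uniformly.

Finally, $\alpha$ was an arbitrary minimizer. The position of the front of $w$ determines $k/\alpha$, so the minimizer is unique.
\end{proof}

\subsection{The front away from the road}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may take $R\ge1$. For bounded $y$ the result follows from Theorem~\ref{main1}. So let $y_0\le R\sqrt{\bar t}$ be large, and set
$$\ell_0=\frac{y_0}{8R},\qquad Z_0=(0,y_0),\qquad z=x-ct+\frac k\alpha\log\bar t-\frac{\gamma-1}\alpha\log y_0,\qquad p=e^{\alpha z}w .$$
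Let $\Psi(t)=Ay_0^{1-\gamma}\bar t^{\,k}Q(t)$, and center the weights $\rho_\ell$, with $N=3$, at $Z_0$. Constants may now depend on $R$.

By Lemmas~\ref{asym}$(ii)$ and~\ref{reg}$(i)$, $\varphi=\Psi(\bar t-2\ell_0^2)$ satisfies $\|\varphi\|_{\ell_0}\le C\ell_0$. Compared with \eqref{inner}, the new frame multiplies $p$ by $y_0^{1-\gamma}$ and shifts $z$ by $o(\ell_0)$. So \eqref{inner}, with $\ell=\ell_0$, is the hypothesis of Corollary~\ref{inward} for a chain of type (I$'$), with $\delta\to0$ as $y_0\to\infty$. We end this chain at a scale $\ell\in[\bar\ell,2\bar\ell)$, where $\bar\ell$ is a large constant. We obtain
$$v(\bar t,x,y_0)\le C\bar\ell\,e^{-\alpha z}\la z\ra^3,\qquad p(\bar t-2\ell^2)\ge\Phi\Psi(\bar t-2\ell^2)-C(\delta+\ell^{-b})\ell\rho_\ell^2 .$$
The first inequality gives the upper bound on the level set.

By Lemma~\ref{asym}$(iii)$, $\Psi(\bar t-2\ell^2)\ge\ell/C$ on the unit disc centered at $Z=(\ell,y_0)$, for large $y_0$ and with $C$ independent of $\ell$. Fix $\bar\ell$ large, and then take $y_0$ large. The second inequality shows that, at time $\bar t-2\ell^2$, $v$ is larger than a positive constant on this disc, uniformly in $\bar t$ and $y_0$.

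Now compare $v$ with the solution of \eqref{kpp} in a large concentric disc, fixed in the variables $(x,y)$ and contained in the field, with a Dirichlet condition. That solution converges to a steady state which is close to $1$ at the center \cite{AW}. Since $v_*<1$, there is a constant $T_*$ such that $v\ge v_*$ at the center for all times $t\ge\bar t+T_*$. The abscissa of the center is $m(\bar t)+\frac{\gamma-1}\alpha\log y_0+O(1)$. Taking $\bar t=t-T_*$, with $2R$ in place of $R$, gives the lower bound.
\end{proof}

\section{Some remaining questions}\label{s6}

\paragraph{Other directions.} Our results cover the road and, when $D\le2d$, a parabolic neighborhood of it. We do not treat directions that make a non-zero angle with the road. For $D>2d$ and constant exchange terms, the road accelerates a whole cone of directions \cite{BRR2}, and the delay at the edge of this cone would be of particular interest.

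\paragraph{Uniqueness and rate.} Lemma~\ref{uniq} characterizes $W$ by its tail \eqref{amp}. We do not prove that every pulsating front of speed $c^*$ is a shift of $W$. We also give no rate in Theorem~\ref{main1}. A polynomial rate would require a quantitative form of \eqref{comp}.

\paragraph{Periodic fields.} Sections~\ref{s3} and~\ref{s4} use the system only through its comparison principle and Lemmas~\ref{lift} and~\ref{barrier}. It is natural to expect the same three regimes for the periodic reaction terms of \cite{Zha}, where the threshold is no longer explicit.

\end{document}
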